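\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\M{\mathbb{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cN{\mathcal{N}}
\newcommand\RCA{\mathsf{RCA}_0}
\newcommand\WKL{\mathsf{WKL}_0}
\newcommand\ACA{\mathsf{ACA}_0}
\newcommand\COH{\mathsf{COH}}
\newcommand\RT{\mathsf{RT}}
\newcommand\EM{\mathsf{EM}}
\newcommand\EMi{\mathsf{EM}_\infty}
\newcommand\EMx{\mathsf{EM}_\infty^\times}
\newcommand\fEM{\mathsf{fEM}_{<\infty}}
\newcommand\sepEM{\mathsf{sepEM}_{<\infty}}
\newcommand\Av{\mathsf{Av}}
\newcommand\BS[1]{B\Sigma^0_{#1}}
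\newcommand\IS[1]{I\Sigma^0_{#1}}

\begin{document}

\title{Erd\H{o}s--Moser for infinitely many colors and $B\Sigma_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner and Yokoyama proved that the Erd\H{o}s--Moser principle for any finite number of colors is $\Pi^1_1$-conservative over $I\Sigma^0_2$. They asked whether it has first-order consequences beyond $B\Sigma_2$, and whether the version $\mathsf{EM}_\infty$ for infinitely many colors implies $\mathsf{ACA}_0$. We answer both questions negatively. The two principles, together with weak K\"onig's lemma, are $\Pi^1_1$-conservative over $B\Sigma^0_n$ and over $I\Sigma^0_n$ for every $n\geq2$. In particular, the first-order part of $\mathsf{EM}_\infty$ is exactly $B\Sigma_2$.

We also find two limits to this result. Solving finitely many instances of $\mathsf{EM}_\infty$ at once has first-order part exactly $B\Sigma_3$. Avoiding a given pattern in all finite colorings is conservative over $I\Sigma^0_2$ if and only if the pattern is not separable.
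\end{abstract}

\maketitle

\section{Introduction}

The first-order strength of Ramsey's Theorem for Pairs depends on the number of colors. The principle $\RT^2$ for an arbitrary finite number of colors has first-order part $B\Sigma_3$, by work of Hirst \cite{Hirst} and of Slaman and Yokoyama \cite{SY}. The two-color principle $\RT^2_2$ is $\Pi^1_1$-conservative over $\IS2$ \cite{CJS}. Towsner and Yokoyama \cite{TY} showed that the Erd\H{o}s--Moser principle $\EM$ is not the source of this difference. With any finite number of colors, it remains $\Pi^1_1$-conservative over $\IS2$, and it does not imply $\IS2$. Ikari and Yokoyama \cite{IY} later gave a simpler proof of the conservation theorem.

For two colors, the base theory has since been lowered. Le Hou\'erou, Levy Patey and Yokoyama proved that $\RT^2_2$ is $\forall\Pi^0_4$-conservative over $\BS2$ \cite{LPY2}, and $\Pi^1_1$-conservative over $\BS2$ with additional well-foundedness axioms \cite{LPY1}. Hwang \cite{Hwang} recently obtained full $\Pi^1_1$-conservation over $\BS2$, and Patey \cite{Patey} did the same for the Ordered Variable Word theorem.

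In this paper we remove the bound on the number of colors altogether, while also lowering the base theory to $\BS2$.

We work over $\RCA$ and write $\M$ for the first-order universe. ``Finite'' means coded in $\M$, and ``infinite'' means unbounded. A \emph{coloring} is a function $c:[D]^2\to\M$ with $D$ infinite, and it is a \emph{finite coloring} if its range is bounded. We write $c(x,y)$ only when $x<y$. For sets, $B_0<B_1$ means that every element of $B_0$ is below every element of $B_1$.

\begin{definition}
A set $S\subseteq D$ is
\begin{itemize}
\item \emph{transitive} for $c$ if $c(x,y)=c(y,z)$ implies $c(x,z)=c(x,y)$ for all $x<y<z$ in $S$;
\item \emph{fallow} for $c$ if $c(x,z)\in\{c(x,y),c(y,z)\}$ for all $x<y<z$ in $S$;
\item \emph{separable} for $c$ if every finite subset of $S$ with at least two elements splits into nonempty sets $B_0<B_1$ with $c$ constant on $B_0\times B_1$.
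\end{itemize}
\end{definition}

Separable sets are fallow, and fallow sets are transitive.

\begin{definition}
$\fEM$ states that every finite coloring has an infinite fallow set, and $\sepEM$ that it has an infinite separable set.

$\EMi$ states that every coloring has an infinite transitive set.

$\EMx$ states that for every finite sequence of colorings with a common domain, some infinite set is transitive for all of them.
\end{definition}

The principles $\fEM$ and $\EMi$ come from \cite{TY}, where $\EMi$ is proved in $\ACA$. We know of no better previous upper bound for $\EMi$. With infinitely many colors, transitivity is the only restriction one can impose on the equalities among the colors of a triple. Indeed, there are five patterns of equalities, and the four transitive ones are forced by the colorings $0$, $x$, $y$ and $\langle x,y\rangle$.

Our main result is the following.

\begin{theorem}\label{thm:main}
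Let $\Gamma$ be $\BS n$ or $\IS n$, where $n\geq 2$. Then $\WKL+\EMi+\sepEM+\Gamma$ is $\Pi^1_1$-conservative over $\RCA+\Gamma$.
\end{theorem}

Since $\EM$ for two colors already implies $\BS2$ \cite{Kreuzer}, the base theory is optimal. We obtain negative answers to Questions 5.1 and 5.5 of \cite{TY}.

\begin{cor}
Both $\RCA+\fEM$ and $\RCA+\EMi$ have first-order part $B\Sigma_2$. In particular, $\EMi$ implies neither $\IS2$ nor $\ACA$.
\end{cor}

Solving finitely many instances of $\EM$ at once is equivalent to $\fEM$ \cite{TY}, so it adds no first-order strength. For infinitely many colors, it does.

\begin{theorem}\label{thm:times}
$\RCA+\EMx$ implies $\BS3$. If $n\geq3$, then $\EMx$ may be added to the extension in Theorem \ref{thm:main}. Hence the first-order part of $\RCA+\EMx$ is $B\Sigma_3$.
\end{theorem}

Finally, for finite colorings, separability is the strongest conclusion of its kind. A \emph{pattern} is a function $p$ on the pairs from $\{0,\ldots,m-1\}$, where $m\geq2$ is standard. It is \emph{separable} if $\{0,\ldots,m-1\}$ is separable for $p$. Points $x_0<\cdots<x_{m-1}$ \emph{realize} $p$ if $c(x_i,x_j)=c(x_k,x_l)$ holds exactly when $p(i,j)=p(k,l)$. Let $\Av(p)$ state that every finite coloring has an infinite set containing no realization of $p$.

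\begin{theorem}\label{thm:pattern}
If $p$ is not separable, then $\sepEM$ implies $\Av(p)$. If $p$ is separable, then $\RCA+\IS2+\Av(p)$ implies $\BS3$.
\end{theorem}

We will see that $\EMi$ implies $\RT^2_2$ and that $\EMx$ implies $\RT^2$. Thus Theorems \ref{thm:main} and \ref{thm:times} contain the conservation theorems of Hwang and of Slaman and Yokoyama, although our proofs use neither. We know Hwang's theorem only through the account in \cite{Patey}, and the finite-color case of Lemma \ref{lem:stack} may overlap with its proof. The role of separability for two colors was discovered by Le Hou\'erou and Patey \cite{LP}. The closest earlier lower bound to Theorem \ref{thm:pattern} is due to Miyata and Yokoyama \cite{MY}: over $\RCA$, reducing every finite coloring to a fixed standard number of colors implies $\BS3$.

We use the basic theory of induction and bounding \cite{HP} freely. Under $\BS2$, the infinite pigeonhole principle and the limit lemma hold, $\Sigma^0_2$ formulas are closed under bounded quantification, and $\Delta^0_2$ sets and functions have finite restrictions to bounded sets. Under $\IS2$, bounded $\Sigma^0_2$ sets are finite. A coloring is \emph{stable} if $g(x)=\lim_{y\in D}c(x,y)$ exists for every $x\in D$, and then $g$ is its \emph{limit}.

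\section{Implications}

We begin with the lower bounds.

\begin{lemma}[$\RCA$]\label{lem:RT}
$\EMi$ implies $\RT^2_2$, and $\EMx$ implies $\RT^2$.
\end{lemma}
\begin{proof}
Given $f:[\M]^2\to d$ and $i<d$, put $c_i(x,y)=x$ if $f(x,y)=i$, and $c_i(x,y)=y$ otherwise. If $f(x,y)\neq i=f(y,z)$, then $c_i(x,y)=y=c_i(y,z)$, while $c_i(x,z)\in\{x,z\}$. So on a set $S$ transitive for $c_i$,
\[f(x,y)\neq i\quad\text{implies}\quad f(y,z)\neq i.\]

Suppose $d=2$ and $S$ is infinite and transitive for $c_1$. Either $f$ is constantly $1$ on $S$, or $f(x,y)=0$ for some pair from $S$. In the latter case, two applications of the implication show that $f$ is constantly $0$ on $S\setminus[0,y]$.

If $S$ is infinite and transitive for every $c_i$, then $f(x,y)=f(y,z)=f(z,w)$ for all $x<y<z<w$ in $S$. Any two pairs therefore have the same color as a pair above both, so $S$ is homogeneous.
\end{proof}

By Hirst's theorem that $\RT^2$ implies $\BS3$, this gives the first assertion of Theorem \ref{thm:times}. The first assertion of Theorem \ref{thm:pattern} is immediate from the definitions, and the second follows from the next lemma.

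\begin{lemma}
In any model of $\RCA+\IS2+\neg\BS3$, there is a finite coloring for which every infinite set contains a realization of every separable pattern.
\end{lemma}
\begin{proof}
Since $B\Pi^0_2$ fails, there are $d$ and a $\Pi^0_2$ formula $\psi$ with $\forall i<d\,\exists u\,\psi(i,u)$ and $\forall x\,\exists i<d\,\forall u\leq x\,\neg\psi(i,u)$. Let $g$ be a $\Delta^0_2$ function choosing such an $i$ for each $x$. Then $g$ takes each value only boundedly often. Let $c:[\M]^2\to d$ be stable with limit $g$. Fix an infinite set $G$ and a separable pattern $p$ with $m$ points and $\ell$ colors.

For words $w$ over $d$ we define \emph{$w$-sets}. For the empty word they are the singletons. For a letter $u$, a $wu$-set is a union of two $w$-sets $B_0<B_1$ with $c$ constantly $u$ on $B_0\times B_1$. By induction on $|w|$, each $w$-set contains a $w'$-set for every subsequence $w'$ of $w$. Call $w$ \emph{varied} if equal letters in it are at least $\ell$ positions apart.

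For $k\geq1$, let $Q(w,k)$ say that there is a finite $W\subseteq G\setminus[0,k]$ such that every partition of $W$ into $k$ parts has a part containing a $w$-set. This is $\Sigma^0_1$, and it becomes stronger as $k$ grows. We show by $\Pi^0_2$ induction on $n$ that
\[\text{for every $k$ there is a varied $w$ of length $n$ with $Q(w,k)$.}\]
The case $n=0$ is trivial. If the statement holds for $n$, then by $\BS2$ a single $w$ works for all $k$. Let $U$ be the set of colors not among the last $\ell-1$ letters of $w$. Since $\ell$ is standard, $g(x)\in U$ for all large $x$.

Given $k$, put $K=k^d$. By $\IS2$, there are finite subsets $W_0<\cdots<W_K$ of $G\setminus[0,k]$ such that each $W_i$ witnesses $Q(w,Kd)$, $g$ maps each $W_i$ into $U$, and $c(x,y)=g(x)$ whenever $x<y$ lie in different $W_i$. We claim that their union witnesses $Q(wu,k)$ for some $u\in U$. If not, choose a bad partition for each $u\in U$ and take the common refinement, which has at most $K$ parts. Each $W_i$ contains a $w$-set $B_i$ that lies in one part and on which $g$ is constant. Two of these, $B_i<B_j$, lie in the same part. Their union is a $wu$-set, where $u\in U$ is the value of $g$ on $B_i$. This contradiction completes the induction.

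So $G$ contains a $w$-set for a varied $w$ of length $\ell md^\ell$. Cut $w$ into segments of length $\ell$. Some segment $v$ occurs at least $m$ times, so $G$ contains a $v^m$-set. Identify the colors of $p$ with the $\ell$ distinct letters of $v$. By induction on $j$, every $v^j$-set contains a copy, with the same colors, of each subpattern of $p$ with at most $j$ points. For the inductive step, split the subpattern into two parts joined by a single color $u$. The $v^j$-set contains a $v^{j-1}u$-set, whose two halves contain copies of the two parts. The case $j=m$ gives a realization of $p$.
\end{proof}

\section{Conservativity}\label{sec:cons}

In this section we add solutions for several restricted kinds of colorings while preserving $\Gamma$. Section \ref{sec:inf} shows that the resulting model satisfies all of $\EMi$.

\begin{definition}
A coloring is \emph{regressive} if $c(x,y)\leq x$ always. Likewise, a function $h$ is regressive if $h(x)\leq x$ always.

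Let $c$ be a regressive coloring on $D$. A \emph{string} is a regressive function on a finite initial segment of $D$. The \emph{column} of $y\in D$ is the string $c(\cdot,y)$ with domain $D\cap[0,y)$. We call $c$ \emph{almost finite} if there is a tree $T$ of strings that contains every column and all of whose infinite paths have bounded range.
\end{definition}

The quantifier over paths ranges over the sets of the model. The limit of a stable $c$ need not be such a set, so it may have unbounded range.

We rely on two known results.

\begin{fact}[{\cite[Theorem VIII.2.6]{Simpson}}]\label{fact:scott}
$\WKL$ proves that every set belongs to a countable coded $\omega$-model of $\WKL$.
\end{fact}

\begin{fact}[H\'ajek \cite{Hajek}, Belanger \cite{Belanger}]\label{fact:ext}
Let $\Gamma$ be $\BS n$ or $\IS n$ with $n\geq2$. If $(\M,A)$ is a countable model of $\Gamma$, then there is a countable $\cX\ni A$ with $(\M,\cX)\vDash\WKL+\COH+\Gamma$.
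\end{fact}

Here $\COH$ states that for every sequence of sets there is an infinite \emph{cohesive} set, that is, one which is almost contained in or almost disjoint from each of them. Fact \ref{fact:ext} comes from alternating the extension constructions of the two cited papers. For $\COH$, the cases $\IS2$ and $\BS2$ go back to \cite{CJS} and \cite{CSY}.

\subsection{Motivation}

We control the first jump of a Mathias generic, with reservoirs in a coded model of $\WKL$, as in \cite{CJS,IY}. Without $\IS2$ the construction may run only along a cut. Each step must therefore decide a whole block of $\Sigma^0_1$ questions, as in the blocking arguments of \cite{CSY,LPY1}.

Call the number of questions in the block that a finite set answers positively its rank. We want an extension of the stem whose rank cannot be raised within the next reservoir. Being a legitimate extension depends on the limit coloring, so maximizing the rank directly requires $\IS2$.

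Instead, we suppose that the rank can always be raised, and record the evidence in a sequence of finite sets. Each set refers only to the colors that it gives to earlier points, whether or not these are the limit colors. The existence of such a sequence is $\Sigma^0_1$, so $\IS1$ provides one of any prescribed length. The finite Ramsey theorem then selects terms along which the rank rises too often. These sequences resemble the groupings of \cite{PY} and \cite[Section 4]{TY}.

\subsection{Reservoirs}

Until Subsection \ref{sec:together}, fix $(\M,\cX)\vDash\WKL+\COH+\BS2$ and $A\in\cX$. Formulas may have parameters from $\cX$. We treat three situations together. In each, the data are computable from $A$, and the colorings are stable and regressive on an infinite set $D$. In each we also say when a finite set $E\subseteq D$ is \emph{good for} a guess $h$ at the limit.

\begin{enumerate}[label=(\Roman*)]
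\item There is one coloring $c$, with values below $d$. Let $T$ be the tree of all strings with values below $d$. The set $E$ is good for $h$ if $h$ is constant on $E$.
\item There is one coloring $c$, with a tree $T$ witnessing that $c$ is almost finite. The set $E$ is good for $h$ if, for all $x<y$ in $E$,
\[c(x,y)=h(y)\quad\text{implies}\quad h(x)=h(y).\]
\item $\IS2$ holds and there is a finite sequence $(c_i)_{i<a}$ of colorings. The set $E$ is good for $(h_i)_{i<a}$ if the condition in (II) holds for each pair $c_i,h_i$.
\end{enumerate}

We write $g$, or $(g_i)_{i<a}$, for the limit. A set is \emph{good} if it is good for the limit. This is a $\Delta^0_2$ property. In statements covering all three situations, $c_i$ and $g_i$ mean $c$ and $g$ in (I) and (II).

By Fact \ref{fact:scott}, fix a coded model $\cS=\{S_n\mid n\in\M\}$ of $\WKL$ containing $A$. Fix an infinite $C\subseteq D$ in $\cX$ that is cohesive for $(S_n)$. Call $X$ \emph{large} if $X\in\cS$, $X\subseteq D$, and $C\setminus X$ is bounded. By cohesiveness, ``$S_n$ is large'' is $\Delta^0_2$. By $\BS2$, a finite sequence of large sets that belongs to $\cS$ has large intersection. Also, every function in $\cS$ on $D$ with bounded range is constant on a large set, since it takes some value infinitely often on $C$.

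\begin{definition}
A \emph{reservoir} is a pair $(X,H)$, where $X$ is large and $H\in\cS$ is a finite sequence of regressive functions on $D$. In (I) and (II) we require $H$ to be empty. We write $[X,H]$ for the family of finite $E\subseteq X$ such that, for all $h$ in $H$ and all $x<y$ in $E$,
\[h(x)=h(y)\quad\text{or}\quad h(y)>x.\]

A \emph{rank function} on $X$ is a function $r\in\cS$ with bounded range, defined on the finite subsets of $X$, such that $r(E)\leq r(E\cup E')$ whenever $E<E'$.

A good set $E$ and a reservoir $(Y,H')$ \emph{settle $r$ in $(X,H)$} if every $E'\in[Y,H']$ satisfies
\[E<E',\qquad E\cup E'\in[X,H],\qquad r(E\cup E')=r(E).\]
\end{definition}

The family $[X,H]$ is closed under subsets and contains all singletons from $X$.

\begin{lemma}\label{lem:stack}
In situations \textup{(I)} and \textup{(II)}, every rank function on a large set $X$ can be settled in $(X,\emptyset)$.
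\end{lemma}
\begin{proof}
Let $r$ take values in $[0,k]$. For $E<V$, say that $E$ \emph{can be raised in} $V$ if $r(E\cup E')>r(E)$ for some finite $E'\subseteq V$. Suppose the lemma fails. Then every good $E\subseteq X$ can be raised in every large $Y\subseteq X$ above $E$.

We first choose a number $N$ by the finite Ramsey theorem. In (I), choose $N$ so that every $d$-coloring of the pairs from $N$ points is constant on some $k+1$ points. In (II), choose $N$ so that every coloring of the pairs from $N$ points, with any number of colors, is transitive on some $k+1$ points. This is possible by Ramsey's theorem for triples, because no four points have only nontransitive triples \cite[Lemma 5.4]{TY}. Indeed, if $x<y<z<w$ and $xyz$ and $xyw$ are nontransitive, then $c(y,z)=c(x,y)=c(y,w)$, so $yzw$ is transitive.

Given nonempty finite subsets $W_0<\cdots<W_{n-1}$ of $X$, write $P_t=\bigcup_{s<t}W_s$ and $y_t=\min W_t$. Call the sequence a \emph{stack} if for each $t<n$:
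\begin{enumerate}[label=(S\arabic*)]
\item $c(x,y)=c(x,y_t)$ for all $x\in P_t$ and $y\in W_t$;
\item for any $\sigma_0,\ldots,\sigma_{N-1}\in T$ with domain $D\cap[0,\max W_t]$, there is a $V\subseteq W_t$ such that each $\sigma_i$ is constant on $V$, and every $E\subseteq P_t$ that is good for $c(\cdot,y_t)$ can be raised in $V$.
\end{enumerate}
The limit $g$ does not occur in this definition, and being a stack is $\Delta^0_1$.

\emph{Every stack can be extended.} Take a stack of length $n\geq0$. By $\BS2$ there is a tail $X'$ of $X$ above $P_n$ with $c(x,y)=g(x)$ for all $x\in P_n$ and $y\in X'$. Call a finite $V\subseteq X'$ \emph{sufficient} if every good $E\subseteq P_n$ can be raised in $V$. Let $T^*$ be the tree of those $N$-tuples of strings from $T$, with a common domain, that are not simultaneously constant on any sufficient subset of that domain. Since $g\upharpoonright P_n$ is finite, $T^*\in\cS$.

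Suppose $T^*$ is infinite. Its branching is computably bounded, so it has a path $(h_i)_{i<N}\in\cS$. Each $h_i$ is a path through $T$ and so has bounded range, and $\BS2$ gives a common bound. Hence all the $h_i$ are constant on one large $Y\subseteq X'$. By assumption, each of the finitely many good $E\subseteq P_n$ can be raised in $Y$. By $\BS1$, some finite subset of $Y$ is sufficient. This contradicts the choice of the path.

So $T^*$ is finite, and any long enough initial segment of $X'$ serves as $W_n$. By $\IS1$, there is a stack of length $N$.

\emph{There is no stack of length $N$.} Given one, apply (S2) for each $t<N$ to a tuple that includes the restrictions of the columns $c(\cdot,y_u)$ for $t<u<N$. Let $V_t$ be the resulting set. It is nonempty, because $\emptyset$ can be raised in it. By (S1) and the choice of $V_s$, the coloring $c$ has a constant value $c^*(s,t)$ on $V_s\times V_t$ for $s<t$. This is also the value of $c(\cdot,y_t)$ on $V_s$. Choose $t_0<\cdots<t_k$ on which $c^*$ is constant in (I), or transitive in (II).

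For each $i\leq k$, every subset of $\bigcup_{j<i}V_{t_j}$ is good for $h=c(\cdot,y_{t_i})$. In (I), this is because $h$ is constant on the union. In (II), two points of the same $V_{t_j}$ have the same $h$-value. For points of $V_{t_j}$ and $V_{t_{j'}}$ with $j<j'$, the required implication is the transitivity of $c^*$ on $t_j,t_{j'},t_i$.

Starting from $\emptyset$, we can therefore use (S2) to raise the rank successively in $V_{t_0},\ldots,V_{t_k}$. This recursion takes place inside a fixed finite set. It produces a set of rank at least $k+1$, a contradiction.
\end{proof}

In (III) the guesses at the limit may be unbounded, so we store them in the reservoir.

\begin{lemma}\label{lem:ISigma}
In situation \textup{(III)}, if $(X,H)$ is a reservoir, then every rank function $r$ on $X$ can be settled in $(X,H)$.
\end{lemma}
\begin{proof}
Write $H=(h_j)_{j<m}$. Let $K$ be the set of $j<m$ such that $h_j$ is constant on a large set. It is $\Sigma^0_2$, hence finite by $\IS2$. By $\BS2$, there is a large $X'\subseteq X$ on which all $h_j$ with $j\in K$ are constant. For $j\notin K$ and any $b$, the set $\{y\in D\mid h_j(y)>b\}$ is large.

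By $\IS2$, choose a good $E\in[X',H]$ of maximal rank. Let $Y$ consist of those $y\in X'$ such that, for all $x\in E$,
\[y>x,\qquad c_i(x,y)=g_i(x)\text{ for all }i<a,\qquad h_j(y)>x\text{ for all }j\notin K.\]
Then $Y$ is large. If $E'\in[Y,H]$, then $E\cup E'\in[X',H]$. If $E'$ is also good, then so is $E\cup E'$, and hence $r(E\cup E')=r(E)$.

Consider the $a$-tuples $\sigma$ of strings with a common domain that have the following property: $r(E\cup E')=r(E)$ for every $E'\in[Y,H]$ that lies in this domain and is good for $\sigma$. They form a tree in $\cS$ that contains all finite restrictions of $(g_i)_{i<a}$. So this tree has a path $(f_i)_{i<a}\in\cS$. Let $H'$ be $H$ followed by the $f_i$.

Every $E'\in[Y,H']$ is good for $(f_i)_{i<a}$. Indeed, if $c_i(x,y)=f_i(y)$, then $f_i(y)\leq x$ by regressivity, and so $f_i(x)=f_i(y)$. Thus $E$ and $(Y,H')$ settle $r$.
\end{proof}

\subsection{Conditions and Generics}

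Call $G\subseteq\M$ \emph{low} if both $G$ and $(G\oplus A)'$ are $\Delta^0_2$ in $(\M,\cX)$. Then the bounded parts of $G$ are finite, and each $\Sigma_1$ formula about $G\oplus A$ is equivalent to a $\Delta^0_2$ formula of $(\M,\cX)$. So for $n\geq2$, each $\Sigma_n$ formula about $G\oplus A$ is $\Sigma^0_n$ in $(\M,\cX)$. Consequently $(\M,G\oplus A)$ satisfies $\Gamma$ whenever $(\M,\cX)$ does.

For a finite set $F$, let $J(F)$ be the set of $e$ such that $\Phi_e^{F\oplus A}(e)$ halts within $\max F$ steps without querying $F$ above $\max F$. Put $r_b(\emptyset)=0$, and for nonempty $E$ above $b$ put
\[r_b(E)=1+\bigl|\{(e,F)\mid e\leq b,\ F\subseteq[0,b],\ e\in J(F\cup E)\}\bigr|.\]
This is a rank function on any large set above $b$. We count over all $F\subseteq[0,b]$ so that we can later discard parts of the generic.

\begin{definition}
A \emph{condition} is a tuple $q=(E,b,X,H)$, where $E$ is finite, $b\in\M$, and $(X,H)$ is a reservoir. A condition $(E^+,b^+,X^+,H^+)$ is a \emph{successor} of $q$ if:
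\begin{enumerate}[label=(C\arabic*)]
\item $E^+$ and $(X^+,H^+)$ settle $r_b$ in $(X\setminus[0,b],H)$;
\item $b^+$ exceeds $b$, the elements of $E^+$, and the code of $q$;
\item $c_i(x,y)=g_i(x)$ for all $i$, all $x\in E^+$, and all $y\in D$ above $b^+$.
\end{enumerate}
\end{definition}

Conditions are coded by numbers, using indices in $\cS$. To avoid questions of totality, we read any pair $(n,m)$ as the sequence $(h_j)_{j<m}$ in which $h_j(x)$ is the least $v\leq x$ with $\langle j,x,v\rangle\in S_n$, or $0$ if there is none. Being a condition and being a successor are then $\Delta^0_2$. By Lemmas \ref{lem:stack} and \ref{lem:ISigma} and $\BS2$, every condition has a successor. Note that (C1) forces $E^+\neq\emptyset$, since singletons have positive rank.

Let $q_0=(\emptyset,0,D,\emptyset)$, and let $q_{j+1}$ be the successor of $q_j$ with least code. Let $I$ be the set of $j$ for which the finite sequence $q_0,\ldots,q_j$ exists. It is an initial segment of $\M$ closed under successor. Write $q_j=(E_j,b_j,X_j,H_j)$, and call the sets $E_{j+1}$ \emph{blocks}. Each block $E_{j+1}$ is good and lies in the interval $(b_j,b_{j+1})$. By (C3),
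\begin{equation}\label{eq:cross}
c_i(x,y)=g_i(x)\quad\text{whenever $x<y$ lie in different blocks.}
\end{equation}

\begin{lemma}\label{lem:generic}
The union of all blocks is unbounded and $\Delta^0_2$. Every unbounded $\Delta^0_2$ set that is a union of blocks is low.
\end{lemma}
\begin{proof}
Suppose $b_j<B$ for all $j\in I$. By (C2), every $q_j$ has code below $B$. The graph of the least-successor function is $\Delta^0_2$, so its intersection with $[0,B)^2$ is finite. With this finite graph as a parameter, $I$ is $\Sigma^0_1$. Hence $I=\M$, which is impossible since $b_j\geq j$.

So the $b_j$ are unbounded. The map sending $x$ to $(q_0,\ldots,q_j)$, where $j$ is least with $b_j>x$, is total and $\Sigma^0_2$, hence $\Delta^0_2$. This proves the first assertion.

Let $G$ be an unbounded $\Delta^0_2$ union of blocks. Given $e$, take any $j$ with $e\leq b_j$ and $E_{j+1}\subseteq G$, and let $F=G\cap[0,b_j]$. For $k\in I$, downward induction along $q_0,\ldots,q_k$ using (C1) gives
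\[E_{j+2}\cup\cdots\cup E_k\in[X_{j+1},H_{j+1}].\]
So every long enough finite initial segment of $G$ has the form $F\cup E_{j+1}\cup E'$ with $E'\in[X_{j+1},H_{j+1}]$. For such $E'$ we have $r_{b_j}(E_{j+1}\cup E')=r_{b_j}(E_{j+1})$. Every pair counted for $E_{j+1}$ is also counted for $E_{j+1}\cup E'$, so the two sets of pairs coincide. Therefore
\[e\in(G\oplus A)'\iff e\in J(F\cup E_{j+1}).\]
Searching for $j$ and $F$ gives $\Sigma^0_2$ definitions of $(G\oplus A)'$ and of its complement.
\end{proof}

\begin{lemma}\label{lem:solutions}
For each of the following problems, with data computable from $A$, there is a low $G$ such that $G\oplus A$ computes a solution.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Given a stable finite coloring, find an infinite separable set.
\item Given a stable $2$-coloring, or any stable finite coloring if $\BS3$ holds, find an infinite homogeneous set.
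\item Given two stable finite colorings on $D$ with limits $l$ and $t$, find an infinite $S\subseteq D$ such that either $l$ attains a maximum on $S$, or $l(x)=l(y)$ implies $t(x)=t(y)$ for all $x,y\in S$.
\item Given a stable almost finite coloring with a witnessing tree, find an infinite transitive set.
\item If $\IS2$ holds: given finitely many stable regressive colorings on $D$, find an infinite set transitive for all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite coloring becomes regressive after we remove an initial segment of its domain. So (P1)--(P3) fall under (I), where for (P3) we use the product of the two colorings. Problems (P4) and (P5) fall under (II) and (III). Let $G^*$ be the union of all blocks.

For (P1), take $G=G^*$. Suppose $F\subseteq G$ is finite and separable, and $z\in G$ is above $F$ and so large that $c(x,z)=g(x)$ for all $x\in F$. We check that $F\cup\{z\}$ is separable. Given a nonempty $B\subseteq F$, let $B_0$ be its intersection with the first block it meets. Then $g$ is constant on $B_0$, so by \eqref{eq:cross}, $c$ is constant on $B_0\times((B\setminus B_0)\cup\{z\})$. Thus every finite separable subset of $G$ has a proper separable end extension in $G$. A greedy search computes an infinite separable set from $G\oplus A$, using $\Sigma_1$ induction relative to $G\oplus A$.

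For (P2), let $G_u$ be the union of the blocks on which $g$ equals $u$. Some $G_u$ is unbounded. This is trivial for two colors, and follows from $\BS3$ in general. Take $G=G_u$, and greedily choose a subset all of whose pairs have color $u$.

For (P3), both $l$ and $t$ are constant on each block. If $l$ attains a maximum on $G^*$, take $S=G=G^*$. Otherwise let $S=G$ be the union of the blocks on which $l$ is larger than on all earlier blocks. This set is $\Delta^0_2$. It is unbounded, because the maximum of $l$ on any bounded part of $G^*$ is exceeded on some first later block. Points of $S$ with the same $l$-value lie in one block, so they have the same $t$-value.

For (P4) and (P5), take $G=G^*$. By \eqref{eq:cross}, every finite $F\subseteq G$ is good. Suppose $F$ is transitive for each $c_i$, and $z\in G$ is so large that $c_i(x,z)=g_i(x)$ for all $x\in F$ and all $i$. Goodness of $F$ says exactly that the triples $x<y<z$ with $x,y\in F$ are transitive. So a greedy search again succeeds.
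\end{proof}

\subsection{Putting it Together}\label{sec:together}

\begin{lemma}\label{lem:model}
Let $\Gamma$ be $\BS n$ or $\IS n$ with $n\geq2$, and let $(\M,A)$ be a countable model of $\Gamma$. There is an $\cN\ni A$ such that
\[(\M,\cN)\vDash\WKL+\COH+\Gamma+\sepEM+\RT^2_2\]
and all instances of \textup{(P3)} and \textup{(P4)} in $\cN$ have solutions in $\cN$. If $\Gamma$ implies $\IS2$, the same holds for \textup{(P5)}. If $n\geq3$, then also $(\M,\cN)\vDash\RT^2$.
\end{lemma}
\begin{proof}
We build sets $A=A_0,A_1,\ldots$, each $\Delta_1$ in the next, with $(\M,A_k)\vDash\Gamma$. Let $\cN$ consist of the sets that are $\Delta_1$ in some $A_k$. At stage $k$ we treat one instance computable from $A_k$, arranging that every instance is eventually treated.

Take $\cX\ni A_k$ as in Fact \ref{fact:ext}. For an instance of weak K\"onig's lemma or $\COH$, join to $A_k$ a solution from $\cX$. For an instance of (P1), (P2), (P3) or (P5), as permitted by $\Gamma$, join the low set given by Lemma \ref{lem:solutions}.

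For (P4), we treat every pair $(c,T)$ in which $c$ is stable and regressive and $T$ is a tree of strings containing its columns. If $\cX$ contains a path through $T$ with unbounded range, we join that path. Then $T$ will not witness almost finiteness in $\cN$. Otherwise $T$ is a witness in $\cX$, and we join the low set given by Lemma \ref{lem:solutions}. Every step preserves $\Gamma$.

Finally, any finite sequence of finite or regressive colorings in $\cN$ is stable on an infinite set in $\cN$. To see this, take a subset of the domain that is cohesive for all the sets $\{y\mid c_i(x,y)=v\}$, and apply the pigeonhole principle for each $i$ and $x$. Hence (P1) gives $\sepEM$, and (P2) gives $\RT^2_2$, or $\RT^2$ when $n\geq3$.
\end{proof}

\section{Infinitely Many Colors}\label{sec:inf}

It remains to pass from the problems of Section \ref{sec:cons} to arbitrary colorings. We first reduce to the regressive case.

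\begin{lemma}[$\RCA+\RT^2_2$]\label{lem:regressive}
Every coloring is regressive or transitive on some infinite set. Assuming $\RT^2$, for every finite sequence of colorings with a common domain there is one infinite set on which each of them is regressive or transitive.
\end{lemma}
\begin{proof}
Thin out the domain so that $c(x,y)<z$ whenever $x<y<z$. Then pass to an infinite set on which one of
\[c(x,y)\leq x,\qquad x<c(x,y)\leq y,\qquad y<c(x,y)\]
holds for all pairs. In the first case $c$ is regressive. In the second, $c(x,y)\leq y<c(y,z)$ for all $x<y<z$. In the third, $c(x,y)<z<c(y,z)$. So in the last two cases the set is transitive. For $a$ colorings, thin out for all of them at once and apply $\RT^2$ with $3^a$ colors.
\end{proof}

Under $\IS2$, regressive colorings are handled by (P5). When $\IS2$ fails, the failure itself lets us sort the colors into boundedly many levels.

\begin{lemma}[$\RCA+\neg\IS2$]\label{lem:levels}
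There are $d$ and a function $(s,v)\mapsto\lambda_s(v)\in[0,d]$, nonincreasing in $s$, whose limit $\lambda_\infty(v)=\lim_s\lambda_s(v)$ is nondecreasing in $v$ and has no largest value.
\end{lemma}
\begin{proof}
Let $\exists u\,\forall w\,\theta(i,u,w)$, with $\theta$ bounded, define a proper cut contained in $[0,d)$. Put
\[\lambda_s(v)=\bigl|\{i<d\mid\exists u\leq v\,\forall w\leq s\ \theta(i,u,w)\}\bigr|.\]
By $\IS1$, the set $\{i<d\mid\exists u\leq v\,\forall w\,\theta(i,u,w)\}$ is finite and its size is $\lambda_\infty(v)$. These sets increase with $v$, and their union is the cut. None of them is the whole cut, since the cut has no largest element.
\end{proof}

For any function $h$, it follows that
\begin{equation}\label{eq:bounded}
\text{if $\lambda_\infty\circ h$ attains a maximum on $S$, then $h$ is bounded on $S$.}
\end{equation}
Indeed, any $v$ with $\lambda_\infty(v)$ above that maximum is a bound.

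The idea is now to measure the level of the color $c(x,y)$ twice, at time $x$ and at time $y$. If the two measurements agree, then $c$ is almost finite. If they differ, we use the difference to separate $c(x,y)$ from $c(y,z)$.

\begin{lemma}\label{lem:failure}
Let $(\M,\cN)$ be as in Lemma \ref{lem:model}, and suppose $\IS2$ fails in it. Then every regressive coloring in $\cN$ has an infinite transitive set in $\cN$.
\end{lemma}
\begin{proof}
We work in $(\M,\cN)$. We may assume that $c$ is stable on its domain $D$, with limit $g$. Take $d$ and $\lambda$ from Lemma \ref{lem:levels}, and define finite colorings
\[e_0(x,y)=\lambda_y(c(x,y)),\qquad e_1(x,y)=\lambda_x(c(x,y)).\]
Then $e_0\leq e_1$. By $\RT^2_2$, we may assume that $e_0=e_1$ on all pairs from $D$, or that $e_0<e_1$ on all pairs from $D$.

\emph{Case 1: $e_0=e_1$.} Let $T$ be the tree of strings $\sigma$ such that $\lambda_x(\sigma(x))=\lambda_y(\sigma(x))$ for all $x<y$ in the domain of $\sigma$. For $x<y<z$ in $D$,
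\[\lambda_x(c(x,z))\geq\lambda_y(c(x,z))\geq\lambda_z(c(x,z))=\lambda_x(c(x,z)),\]
so $T$ contains every column. If $h\in\cN$ is a path through $T$, then $\lambda_\infty(h(x))=\lambda_x(h(x))$ for all $x\in D$. The right side is a function in $\cN$ with values at most $d$, so it attains a maximum by $\IS1$. By \eqref{eq:bounded}, $h$ has bounded range. Thus $c$ is almost finite, and (P4) applies.

\emph{Case 2: $e_0<e_1$.} The colorings $e_0$ and $e_1$ are stable, with limits
\[l(x)=\lambda_\infty(g(x)),\qquad t(x)=\lambda_x(g(x)),\]
and $l(x)<t(x)$ for all $x\in D$. Let $S$ be given by (P3).

Suppose first that $l$ attains a maximum on $S$. By \eqref{eq:bounded}, $g$ is bounded on $S$, say by $B$. We can greedily choose an infinite subset of $S$ on which $c\leq B$, and then apply $\sepEM$.

Otherwise, $t(x)$ is determined by $l(x)$ for $x\in S$. We claim that there is a finite function $\chi:[0,d]\to\{0,1\}$ with
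\begin{equation}\label{eq:chi}
\chi(l(x))\neq\chi(t(x))\quad\text{for all }x\in S.
\end{equation}
If not, then by $\BS2$ there is an $m$ such that each of the $2^{d+1}$ candidates fails at some $x\in S\cap[0,m]$. The pairs $(l(x),t(x))$ for $x\in S\cap[0,m]$ form a finite partial function $\varphi$ on $[0,d]$ with $\varphi(i)>i$. Define $\chi$ by downward recursion, with $\chi(i)=1-\chi(\varphi(i))$ where $\varphi$ is defined and $\chi(i)=0$ elsewhere. This candidate does not fail on $S\cap[0,m]$, which proves the claim.

By $\RT^2_2$, there is an infinite $S'\subseteq S$ on which both $\chi\circ e_0$ and $\chi\circ e_1$ are constant. Their values are $\chi(l(x))$ and $\chi(t(x))$ for any $x\in S'$, so by \eqref{eq:chi} they differ. For $x<y<z$ in $S'$ we therefore have
\[\lambda_y(c(x,y))=e_0(x,y)\neq e_1(y,z)=\lambda_y(c(y,z)).\]
Hence $c(x,y)\neq c(y,z)$, and $S'$ is transitive.
\end{proof}

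\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:times}]
Suppose $\phi$ is arithmetical and $\RCA+\Gamma$ does not prove $\forall X\,\phi(X)$. Take a countable $(\M,A)\vDash\Gamma+\neg\phi(A)$. If $\Gamma$ is $\BS2$ but $(\M,A)\vDash\IS2$, replace $\Gamma$ by $\IS2$. Let $\cN$ be given by Lemma \ref{lem:model}.

Now either $\Gamma$ implies $\IS2$, or $\IS2$ fails in $(\M,A)$ and hence in $(\M,\cN)$. In the first case, every regressive coloring in $\cN$ has an infinite transitive set by (P5), after passing to a set on which it is stable. In the second case, the same holds by Lemma \ref{lem:failure}. By Lemma \ref{lem:regressive}, $(\M,\cN)\vDash\EMi$. Since $A\in\cN$ and $\phi(A)$ is still false, this proves Theorem \ref{thm:main}.

If $n\geq3$, then $\RT^2$ and (P5) both hold in $(\M,\cN)$. Given finitely many colorings, apply the second part of Lemma \ref{lem:regressive}, make the regressive ones stable, and apply (P5) to them. So $(\M,\cN)\vDash\EMx$. Together with Lemma \ref{lem:RT}, this proves Theorem \ref{thm:times}.
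\end{proof}

\section{Questions}

The principles $\EMi$ and $\RT^2_2$ have the same $\Pi^1_1$ consequences, and the first implies the second. We have not determined whether the implication is strict.

\begin{question}
Does $\RT^2_2$ imply $\EMi$, at least over $\omega$-models of $\WKL$?
\end{question}

The colorings in Lemma \ref{lem:RT} are not regressive. This is unavoidable for the lower bound $\BS3$: by Lemma \ref{lem:model}, the restriction of $\EMx$ to regressive colorings is $\Pi^1_1$-conservative over $\IS2$. The proof of Lemma \ref{lem:failure} does not extend to this restriction, because its division into cases would then require $\RT^2$.

\begin{question}
What is the first-order part of $\EMx$ restricted to regressive colorings?
\end{question}

Finally, Theorem \ref{thm:pattern} classifies patterns only for finite colorings. For infinitely many colors, Theorem \ref{thm:main} settles the patterns on three points.

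\begin{question}
For which larger patterns $p$ is the avoidance of $p$ in arbitrary colorings $\Pi^1_1$-conservative over $\RCA+\BS2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Belanger} D. R. Belanger, \emph{Conservation theorems for the Cohesiveness Principle}, arXiv:2212.13011.

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, and T. A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic \textbf{66} (2001), 1--55.

\bibitem{CSY} C. T. Chong, T. A. Slaman, and Y. Yang, \emph{$\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs}, Adv. Math. \textbf{230} (2012), 1060--1077.

\bibitem{Hajek} P. H\'ajek, \emph{Interpretability and fragments of arithmetic}, in Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993, 185--196.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1998.

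\bibitem{Hirst} J. L. Hirst, \emph{Combinatorics in subsystems of second order arithmetic}, PhD thesis, Pennsylvania State University, 1987.

\bibitem{Hwang} Hwang, proof of the $\Pi^1_1$-conservativity of $\RT^2_2$ over $\RCA+\BS2$, 2026, as reported in \cite[Section 1.1]{Patey}.

\bibitem{IY} H. Ikari and K. Yokoyama, \emph{Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic}, arXiv:2601.07569.

\bibitem{Kreuzer} A. P. Kreuzer, \emph{Primitive recursion and the chain antichain principle}, Notre Dame J. Form. Log. \textbf{53} (2012), 245--265.

\bibitem{LPY1} Q. Le Hou\'erou, L. Levy Patey, and K. Yokoyama, \emph{Conservation of Ramsey's theorem for pairs and well-foundedness}, arXiv:2402.11616.

\bibitem{LPY2} Q. Le Hou\'erou, L. Levy Patey, and K. Yokoyama, \emph{$\Pi^0_4$ conservation of Ramsey's theorem for pairs}, arXiv:2404.18974.

\bibitem{LP} Q. Le Hou\'erou and L. Patey, \emph{Ramsey-like theorems for separable permutations}, arXiv:2507.07606.

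\bibitem{MY} Y. Miyata and K. Yokoyama, \emph{Thin set theorem for arbitrarily many colors implies bounding}, arXiv:2608.25339.

\bibitem{Patey} L. Patey, \emph{The first-order part of the Ordered Variable Word theorem}, arXiv:2610.27643.

\bibitem{PY} L. Patey and K. Yokoyama, \emph{The proof-theoretic strength of Ramsey's theorem for pairs and two colors}, Adv. Math. \textbf{330} (2018), 1034--1070.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{SY} T. A. Slaman and K. Yokoyama, \emph{The strength of Ramsey's theorem for pairs and arbitrarily many colors}, J. Symbolic Logic \textbf{83} (2018), 1610--1617.

\bibitem{TY} H. Towsner and K. Yokoyama, \emph{Erd\H{o}s-Moser and $I\Sigma_2$}, arXiv:1807.04452.

\end{thebibliography}

\end{document}
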